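# Beyond linear periodization: a causal, continuous and exponentially convergent super cell self-energy for interacting disordered electrons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluster theories replace a disordered or interacting lattice by a super cell in an effective medium. The standard causal ways of obtaining a continuous self-energy $\Sigma(k,z)$ from the cell are positive linear averages, and these converge no faster than $L^{-2}$ in the cell width $L$. We introduce a nonlinear rule for the Anderson–Hubbard model: the central row of the cell self-energy is Fourier transformed, projected onto the causal functions, and used to build the medium. The resulting equations have a solution for every cell size. The self-energy is causal, continuous in $k$ and lattice symmetric, and for one site it is that of dynamical mean field theory or the coherent potential approximation. We prove that the error is exponentially small in $L$, uniformly in $k$, at every non-real frequency, whenever $T(T+\Delta)\ge K_dt^2$. Here $\Delta$ is the atomic charge gap and $K_d$ depends only on the dimension. This covers the Mott insulator down to temperatures of order $t^2/U$. In one dimension the error falls faster than any power of $L$ at every positive temperature.

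## I. Introduction

An electron in an alloy or a correlated material is commonly described as moving through an effective medium with self-energy $\Sigma(k,z)$. The coherent potential approximation (CPA) [1] and dynamical mean field theory (DMFT) [2] drop the dependence on $k$. Cluster methods restore part of it. The dynamical cluster approximation (DCA) [3] is causal, but its self-energy is a step function of $k$. Cellular DMFT (CDMFT) [4] is causal but breaks translation invariance. Its periodized version [5] repairs this by averaging over the cell.

Moradian and Moradian [6] started from a real space super cell and added terms joining different cells. They obtained a continuous self-energy, which they report to be causal, to reduce to the CPA and to become exact for large cells. They also proposed it for interacting systems, but gave no error estimate. Their working formula, like that of Ref. [5], is a uniform linear average, and it has an error of order $1/L$ even when its input is exact.

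Several methods aim at faster convergence. Biroli and Kotliar argued that quantities at the cell centre converge exponentially [7], and Klett *et al.* built a centre-focused scheme on this idea [8]. A truncated Fourier series need not be causal, however. DCA$^+$ [9] is continuous but has no proof of causality. The Liouvillian interpolation of Pelz, von Delft and Gleis [10] is the closest work to ours. It is a nonlinear post-processing step, strictly causal when a continued fraction terminates, whose convergence was studied numerically. The traveling cluster approximation [11] is causal and translation invariant but is a theory of non-interacting electrons. Twisted boundary conditions [12] give a continuous $k$ dependence, but they have no medium and need a new many-body calculation for each $k$.

To our knowledge, no embedding of interacting electrons has been proved to be causal, continuous in $k$, and convergent faster than a power. We construct one here. We take the use of the cell centre from Refs. [7, 8]. Projection onto causal functions has been used to clean noisy data [13]. Our observation is that, used as a periodization, it keeps the exponential accuracy of the centre and carries it from one circle of frequencies to the whole upper half plane.

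Section II defines the model and the super cell and shows the limit of linear averaging. Section III presents the approximation, bounds its error, and applies the bound to Mott insulators, chains and alloys.

## II. Model Hamiltonian and self-energy of a super cell in a bath

We consider the Anderson–Hubbard model on $\mathbb Z^d$ at temperature $T=1/\beta>0$,

$$H=\sum_xH_x+\sum_bV_b,\qquad H_x=(\varepsilon_x-\mu)n_x+Un_{x\uparrow}n_{x\downarrow},\qquad V_{\langle xy\rangle}=-t\sum_\sigma(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}).\tag{1}$$

Here $t>0$ and $b$ runs over nearest neighbour bonds. The $\varepsilon_x$ are independent and identically distributed, with $|\varepsilon_x|\le\delta$. The alloy of Ref. [6] has $U=0$ and $\varepsilon_x=\pm\delta$.

We use the following notation.

- $\mathbb E$ is the disorder average, $w=\delta+|U|$, and $c_x=c_{x\uparrow}$.
- $|x|$ is the maximum norm and $B_m=\{x:|x|\le m\}$.
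- $h$ is the matrix with $-t$ between neighbours and $-\mu$ on the diagonal.
- A translation invariant matrix $M$ has the symbol $M(k)=\sum_xM_{0x}e^{ik\cdot x}$.
- An operator is even if it conserves fermion parity.
- $C$ and $c$ are positive constants that may change from line to line. They never depend on the cell size, the bath, $k$ or the disorder configuration.

Let $\langle\cdot\rangle$ be an equilibrium (KMS) state that depends measurably on the disorder and is covariant under translations. For $\eta={\rm Im}\,z>0$, the average Green function and the exact self-energy are

$$G_{xy}(z)=-i\int_0^\infty ds\,e^{izs}\,\mathbb E\langle\{c_x(s),c_y^\dagger\}\rangle,\qquad \Sigma=z-h-G^{-1}.\tag{2}$$

The super cell is $\Lambda=B_R$, with width $L=2R+1$ and $N_c=L^d$ sites. We couple its surface $|x|=R$ to finitely many non-interacting, spin independent bath levels, with hybridization matrix $\Gamma(z)$. Equation (2), evaluated in the Gibbs state $\langle\cdot\rangle^c$ of this system, defines $G^c$. The cell self-energy is

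$$\Sigma^c=z-h_{\Lambda\Lambda}-\Gamma-(G^c)^{-1}.\tag{3}$$

We will need the Lieb–Robinson bound for fermions [14]. Let $c_x^{(m)}(s)$ evolve with the Hamiltonian of the isolated cube $x+B_m$. Suppose that this cube is joined to the rest of the system only by hopping bonds. Then there is a velocity $v$ such that

$$\|c_x(s)-c_x^{(m)}(s)\|\le Ce^{\kappa(v|s|-m)},\qquad 0<\kappa\le1.\tag{4}$$

The case $\kappa=1$ follows from Duhamel's formula and the Lieb–Robinson bound inside the cube, so the rest of the system plays no role. Smaller $\kappa$ follow because the left side is at most 2.

Choose $\kappa v\le\eta/2$. Replacing $c_x(s)$ by $c_x^{(m)}(s)$ in Eq. (2) then changes $G_{xy}$ or $G^c_{xy}$ by at most $Ce^{-\kappa m}/\eta$. After the replacement the anticommutator vanishes if $y$ lies outside the cube. Hence $G_{xy}$ decays exponentially, and $G(k,z)$ is analytic in $k$.

Let $\mathcal C$ be the set of analytic functions on the upper half plane with ${\rm Im}f\le0$ and $|f|\le w^2/\eta$. By the Herglotz representation, these are exactly the functions

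$$f(z)=\int\frac{d\nu(\omega)}{z-\omega},\qquad \nu\ge0,\quad\nu(\mathbb R)\le w^2.\tag{5}$$

The set $\mathcal C$ is convex, and by Montel's theorem it is compact under locally uniform convergence.

**Lemma 1.** *Let $a$ be the diagonal matrix with $a_x=\mathbb E\langle\varepsilon_x+Un_{x\downarrow}\rangle$. Then ${\rm Im}\,\Sigma\le0$ and $\|\Sigma-a\|\le w^2/\eta$. The same holds for $\Sigma^c$, with $a^c$ computed in the cell. Moreover $\Sigma(k,\cdot)-a_0\in\mathcal C$ for every $k$.*

*Proof.* We use the standard Liouvillian representation (see Ref. [10]). In the scalar product $(A|B)=\mathbb E\langle\{A^\dagger,B\}\rangle$, the generator $\mathcal L=[H,\cdot]$ is self-adjoint, and $G_{xy}=(c_x^\dagger|(z-\mathcal L)^{-1}c_y^\dagger)$.

The creation operators of the sites and of any bath levels are orthonormal. Let $Q$ project onto their orthogonal complement. Then $Q\mathcal L$ annihilates the bath operators, and

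$$Q\mathcal Lc_y^\dagger=q_y=(\varepsilon_y+Un_{y\downarrow}-a_y)c_y^\dagger.$$

The $q_y$ are mutually orthogonal and have norm at most $w$. Taking the Schur complement gives

$$\Sigma_{xy}=a_x\delta_{xy}+(q_x|(z-Q\mathcal LQ)^{-1}q_y),$$

and likewise for $\Sigma^c$. Both inequalities follow.

In particular $G^{-1}$ is bounded, so $G(k,z)$ has no zero for real $k$. Thus $\Sigma(k,z)$ is continuous in $k$, and the operator inequalities hold at each $k$. ∎

A self-consistent bath has infinitely many levels. Let $\mathcal B$ be the set of analytic matrix functions $\Gamma(z)$, supported on the surface of $\Lambda$, with ${\rm Im}\,\Gamma\le0$ and $\|\Gamma\|\le(2dt)^2/\eta$. This set is also convex and compact. Discretizing the spectral measure shows that finite baths are dense in it.

**Lemma 2.** *The quantities $G^c$, $\Sigma^c$, $a^c$ and the reduced state of the cell extend continuously from finite baths to $\mathcal B$.*

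*Proof.* Let finite baths $\Gamma_n$ converge in $\mathcal B$, and fix the disorder. The $U=0$ Green functions $(z-h_{\Lambda\Lambda}-\varepsilon-\Gamma_n)^{-1}$ converge, and the limit behaves as $1/z$. Their spectral measures therefore converge weakly. So do the imaginary time propagators, which are integrals of the bounded continuous functions $e^{-\tau\omega}/(1+e^{-\beta\omega})$, $0\le\tau\le\beta$.

Expand the partition function $Z$, and the unnormalized imaginary time correlations, in powers of $U$. Divide each by the $U=0$ partition function $Z_0$. By Wick's theorem each order converges as $n\to\infty$. By Hölder's inequality for traces, order $j$ is at most $(\beta|U|N_c)^j/j!$ times the norms of the inserted operators. Also $Z/Z_0\ge e^{-\beta|U|N_c}$. Hence the reduced state and the Matsubara Green function converge.

An analytic function bounded by $1/\eta$ is determined by its Matsubara values, since these points violate the Blaschke condition. Montel's theorem now gives locally uniform convergence of the Green function, and dominated convergence handles the disorder average. Lemma 1 bounds $(G^c)^{-1}$, so $\Sigma^c$ converges too. Interlacing two sequences shows that the limit depends only on $\lim\Gamma_n$. ∎

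It remains to turn $\Sigma^c$ into a function of $k$. The usual causal rules have the form

$$\Sigma^{\rm lin}(k)=\sum_{x,y\in\Lambda}p_{yx}\,\Sigma^c_{xy}\,e^{ik\cdot(y-x)},\tag{6}$$

where $p$ is a positive semidefinite matrix with ${\rm Tr}\,p\le1$. Suppose the input is perfect, $\Sigma^c_{xy}=\Sigma_{xy}$. Then Eq. (6) multiplies the Fourier coefficient $\Sigma_{0u}$ by $\sum_xp_{x+u,x}$.

For $u\ne0$ the pairs $(x,x+u)$ form paths of at most $L$ sites. The adjacency matrix of such a path has norm at most $2\cos\frac{\pi}{L+1}$. Therefore

$$\sup_k|\Sigma^{\rm lin}(k,z)-\Sigma(k,z)|\ge\Big(1-\cos\frac{\pi}{L+1}\Big)\max_{u\neq0}|\Sigma_{0u}(z)|.\tag{7}$$

This is the classical Fejér–Korovkin limit on positive linear approximation [15]. The right side is of order $L^{-2}$ whenever the exact self-energy is non-local.

Reference [5] uses $p_{xy}=1/N_c$, and Ref. [6] uses the same weights times $1-1/N_c$. For these weights the nearest neighbour multiplier is at most $1-1/L$, so the error is at least of order $1/L$.

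## III. Beyond linear periodization

To escape Eq. (7) we give up linearity. We start from the central row of the cell self-energy,

$$\tilde\Sigma(k,z)=\sum_{x\in\Lambda}\Sigma^c_{0x}(z)e^{ik\cdot x},\tag{8}$$

which need not be causal. Fix a reference frequency $\omega_0>0$ and define

$$\zeta=\frac{z-i\omega_0}{z+i\omega_0},\qquad\theta(z)=\frac{1-|\zeta|^2}{4}=\frac{\omega_0\eta}{|z+i\omega_0|^2}.$$

Let $\Omega$ be the circle $|\zeta|=1/2$, on which $\eta\ge\omega_0/3$. Let $\|f\|_\Omega$ be the root mean square of $f$ over $\arg\zeta$ on this circle.

Since $\mathcal C$ is compact and convex, every $f\in L^2(\Omega)$ has a unique nearest element $\Pi f\in\mathcal C$. Like any Hilbert space projection onto a convex set, $\Pi$ does not increase distances. Computing it is a non-negative least squares problem for the measure in Eq. (5). Our lattice self-energy is

$$\boxed{\ \Sigma_R(k,\cdot)=a^c_0+\Pi\big[\tilde\Sigma(k,\cdot)-a_0^c\big].\ }\tag{9}$$

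The medium outside the cell, $\bar\Lambda=\mathbb Z^d\setminus\Lambda$, then provides the bath

$$\Gamma'(z)=h_{\Lambda\bar\Lambda}\big[(z-h-\Sigma_R)_{\bar\Lambda\bar\Lambda}\big]^{-1}h_{\bar\Lambda\Lambda}.\tag{10}$$

The algorithm is as follows.

1. Choose a bath $\Gamma\in\mathcal B$ with the point group symmetry, for example $\Gamma=0$.
2. Solve the super cell and obtain $\Sigma^c$ from Eq. (3).
3. Form $\tilde\Sigma$ from Eq. (8).
4. Obtain $\Sigma_R$ from Eq. (9), and set $G_R(k,z)=[z-h(k)-\Sigma_R(k,z)]^{-1}$.
5. Compute $\Gamma'$ from Eq. (10) and return to step 2 with $\Gamma=\Gamma'$.

A solution is a bath with $\Gamma'=\Gamma$. The next lemma explains why a fit on a single circle is enough.

**Lemma 3.** *For $f,f'\in\mathcal C$ and ${\rm Im}\,z>0$, with $\theta=\theta(z)$,*

$$|f(z)-f'(z)|\le\theta^{-1}(4w^2/\omega_0)^{1-\theta}\,\|f-f'\|_\Omega^{\theta}.$$

*Proof.* For real $\omega$,

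$$\frac1{z-\omega}=\frac{1-\zeta}{(i\omega_0-\omega)(1+\lambda\zeta)},\qquad\lambda=\frac{i\omega_0+\omega}{i\omega_0-\omega},\quad|\lambda|=1.$$

The Taylor coefficients of this function in $\zeta$ are at most $2/\omega_0$ in modulus. By Eq. (5), the coefficients $u_n$ of $f-f'$ obey $|u_n|\le M=4w^2/\omega_0$. Parseval's identity gives $|u_n|\le2^n\|f-f'\|_\Omega$. Together these give

$$|u_n|\le M^{1-\theta}2^{n\theta}\|f-f'\|^\theta_\Omega.$$

Finally $2^\theta|\zeta|\le(1+\theta)(1-2\theta)\le1-\theta$, and we sum the geometric series. ∎

**Theorem 1.** *For all parameters and every $R\ge0$ the following hold.*

*(i) At every step of the algorithm, $\Sigma_R$ is causal, jointly continuous in $k$ and $z$, and invariant under the point group. Each $G_R(k,\cdot)$ has a non-negative spectral measure of total weight one.*

*(ii) A solution exists.*

*(iii) For $N_c=1$ the equations are those of DMFT with disorder. If also $U=0$, they are those of the CPA.*

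*Proof.* (i) Causality and the statement about $G_R$ follow from $\Sigma_R-a_0^c\in\mathcal C$. The map $k\mapsto\tilde\Sigma(k,\cdot)$ is Lipschitz in $\|\cdot\|_\Omega$, and $\Pi$ preserves this. Lemma 3 then gives continuity in $k$, locally uniformly in $z$. A symmetric bath gives a symmetric $\tilde\Sigma$, and hence symmetric $\Sigma_R$ and $\Gamma'$.

The operator $z-h-\Sigma_R$ has imaginary part at least $\eta$, and so does its restriction to $\bar\Lambda$. The inverse in Eq. (10) therefore has norm at most $1/\eta$ and non-positive imaginary part. The block $h_{\Lambda\bar\Lambda}$ has norm at most $2dt$ and reaches only the surface of $\Lambda$. Thus $\Gamma'\in\mathcal B$, and the step can be repeated.

(ii) By Lemmas 2 and 3, $\Sigma_R$ depends continuously on $\Gamma$, uniformly in $k$ and locally uniformly in $z$. By the resolvent identity so does $\Gamma'$. The map $\Gamma\mapsto\Gamma'$ is thus a continuous map of the compact convex set of symmetric baths into itself. The Schauder–Tychonoff theorem gives a fixed point.

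(iii) For one site, $\tilde\Sigma-a_0^c=\Sigma^c-a_0^c$ already lies in $\mathcal C$, so $\Sigma_R=\Sigma^c$. The Schur complement formula gives $(G_R)_{00}=(z+\mu-\Gamma'-\Sigma^c)^{-1}$. Hence $\Gamma'=\Gamma$ is the single site condition $(G_R)_{00}=G^c$. ∎

### The error

Let $R\ge9$ and $r=\lfloor(R-1)/4\rfloor$. We measure the static error near the centre of the cell by

$$D_R=\mathbb E\,\sup_A|\langle A\rangle^c-\langle A\rangle|,$$

where $A$ runs over even operators on $B_{2r}$ with $\|A\|\le1$.

**Theorem 2.** *For every bath in $\mathcal B$ and every $z$ with ${\rm Im}\,z>0$,*

$$\sup_k|\Sigma_R(k,z)-\Sigma(k,z)|\le\frac C{\theta(z)}\big(e^{-cR}+N_cD_R\big)^{\theta(z)}.\tag{11}$$

*The constants do not depend on $z$. For $U=0$ the term $N_cD_R$ can be omitted.*

*Proof.* We first show that

$$\sup_k|\tilde\Sigma(k,z)-\Sigma(k,z)|\le C(e^{-cR}+N_cD_R),\qquad z\in\Omega.\tag{12}$$

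By Lemma 2 it suffices to do this for finite baths.

For $z\in\Omega$, Eq. (4) shows that $G(k,z)$ is analytic and bounded in a fixed complex strip around real $k$. Lemma 1 gives $|G(k,z)|\ge1/C$ for real $k$. So $1/G$ is analytic and bounded in a thinner strip. It follows that $g_x=(G^{-1})_{0x}$ obeys $|g_x|\le Ce^{-c|x|}$, and so does $\Sigma_{0x}$.

We test whether this exact row nearly inverts $G^c$. Define the residual

$$\psi_y=\sum_{|x|\le r}g_xG^c_{xy}-\delta_{0y},\qquad y\in\Lambda.$$

For $|x|\le r$ the cube $x+B_r$ lies in $B_{2r}$, away from the bath, so Eq. (4) applies with $m=r$. There are two cases.

If $|y|>2r$, then $y$ is outside that cube. Hence $|G^c_{xy}|\le Ce^{-cr}$ and $|\psi_y|\le Ce^{-cr}$.

If $|y|\le2r$, then $\{c_x^{(r)}(s),c_y^\dagger\}$ is the same operator for the cell and for the lattice. It is even, is supported in $B_{2r}$, and has norm at most 2. Hence $|G^c_{xy}-G_{xy}|\le C(e^{-cr}+D_R)$. Using $\sum_xg_xG_{xy}=\delta_{0y}$, we find

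$$|\psi_y|=\Big|\sum_{|x|\le r}g_x(G^c_{xy}-G_{xy})-\sum_{|x|>r}g_xG_{xy}\Big|\le C(e^{-cr}+D_R).$$

Now multiply the row $\psi$ on the right by $(G^c)^{-1}$. The central row of $\Gamma$ vanishes, so Eqs. (2) and (3) give

$$[\psi(G^c)^{-1}]_x=\Sigma^c_{0x}-\Sigma_{0x}\mathbf 1_{|x|\le r}.$$

By Lemma 1 and the definition of $\mathcal B$, $\|(G^c)^{-1}\|\le C$ on $\Omega$. Comparing the $\ell^1$, $\ell^2$ and $\ell^\infty$ norms on $N_c$ sites, we obtain

$$\sum_{x\in\Lambda}\big|\Sigma^c_{0x}-\Sigma_{0x}\mathbf 1_{|x|\le r}\big|\le CN_c(e^{-cr}+D_R).$$

Adding the exponentially small tail of $\Sigma_{0x}$, and absorbing $N_c$ into the exponential, proves Eq. (12).

Next, $\Sigma(k,\cdot)-a_0$ lies in $\mathcal C$ and is therefore fixed by $\Pi$. Also $|a_0^c-a_0|\le|U|D_R$. Since $\Pi$ does not increase distances,

$$\|(\Sigma_R-a_0^c)-(\Sigma-a_0)\|_\Omega\le\|\tilde\Sigma-\Sigma\|_\Omega+|U|D_R\le C(e^{-cR}+N_cD_R).$$

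Both functions on the left belong to $\mathcal C$, so Lemma 3 applies. The difference $a^c_0-a_0$ is absorbed because $D_R\le2$ implies $D_R\le2D_R^{\theta}$. This proves Eq. (11).

For $U=0$ the anticommutators are multiples of the identity and $a_0^c=a_0$, so the state never enters. ∎

### Application to Mott insulators, chains and alloys

It remains to bound $D_R$. The levels of $H_x$ are $0$ and $2(\varepsilon_x-\mu)+U$ for even occupation, and $\varepsilon_x-\mu$ for odd occupation. We define the atomic charge gap as

$$\Delta=\inf_\varepsilon\big|\varepsilon-\mu-\min\{0,\,2(\varepsilon-\mu)+U\}\big|\ge0,$$

where $\varepsilon$ runs over the allowed site energies. Put $K_d=8d(1+28800d^2)^2$.

The bath is not known in advance and may link distant surface sites, so we allow any surroundings. An *extension of $B_{4r}$* is a finite fermion system containing $B_{4r+1}$ whose Hamiltonian has three parts:

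- the terms $H_x$ with $x\in B_{4r}$;
- the terms $V_b$ for all bonds touching $B_{4r}$;
- an arbitrary even Hermitian operator $H_{\rm ext}$ acting outside $B_{4r}$.

The super cell with a finite bath is an extension, and so is any large finite piece of the lattice.

**Lemma 4.** *Fix the disorder and let $r\ge2$. Let $A$ be even and supported in $B_{2r}$, with $\|A\|\le1$. Its Gibbs expectations in any two extensions of $B_{4r}$ differ by at most*

*(a) $Cr^{d-1}2^{-r}$, if $T(T+\Delta)\ge K_dt^2$;*

*(b) $Ce^{-c\sqrt r}$, if $d=1$ and $T>0$.*

The regime in (a) is, up to constants, the one in which Ueltschi proved analyticity for the clean Hubbard model [16]. We need in addition uniformity in $H_{\rm ext}$ and in the size of the support of $A$. We obtain it by comparing two copies of the system, as in Ref. [17], and by removing bonds one at a time, as in Ref. [18].

*Proof of (a).* For a set $S$ of bonds touching $B_{4r}$, let $H_S$ be the Hamiltonian in which, of these bonds, only those in $S$ are kept. Put $Z(S)={\rm Tr}\,e^{-\beta H_S}$ and $N(S)={\rm Tr}\,Ae^{-\beta H_S}$.

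Fix a bond $b$ joining $B_{3r}$ to its complement, and a set $F$ not containing $b$. Define

$$f(S)=N(S\cup b)Z(S)-N(S)Z(S\cup b).$$

Removing $b$ from $F\cup b$ changes the expectation of $A$ by $f(F)/[Z(F)Z(F\cup b)]$, up to sign.

*Step 1: expansion.* Call two bonds adjacent if they share a site of $B_{4r}$. Let $X\subset F$ be such that $X\cup b$ is connected. Let $\mathcal V$ be the set of endpoints of $X\cup b$ that lie in $B_{4r}$, and let $F_X$ be the set of bonds of $F$ that do not touch $\mathcal V$.

Inclusion–exclusion gives $f(F)=\sum_{S\subset F}\sum_{S'\subset S}(-1)^{|S\setminus S'|}f(S')$. Group the sets $S$ by the component $X\cup b$ of $b$ in $S\cup b$. The remainder of $S$ is an arbitrary subset of $F_X$, and summing over it gives

$$f(F)=\sum_Xf_X,\qquad f_X=\sum_{X'\subset X}(-1)^{|X\setminus X'|}f(X'\cup F_X).\tag{13}$$

*Step 2: small sets cancel.* Let $n=|X|$. If $n<r$, all endpoints of $X\cup b$ lie in $B_{4r}\setminus B_{2r}$. Each trace in $f(X'\cup F_X)$ then factorizes into a trace over $\mathcal V$ and a trace over the rest. The operator $A$ belongs to the rest and $b$ belongs to $\mathcal V$. The two products in $f$ are therefore equal, and $f_X=0$.

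*Step 3: large sets are small.* Put $J=T+\Delta$ and $\rho=(TJ/8dt^2)^{1/2}$. By hypothesis $\rho\ge1+28800d^2$. Let

$$H(s)=H_{F_X}+\sum_{b'\in X\cup b}s_{b'}V_{b'},$$

with complex couplings $|s_{b'}|\le\rho$.

Choose a ground state of $H_x$ with definite parity, and let $P_x$ project onto the opposite parity. A bond ending at $x$ flips this parity, and $\|V_{b'}\|=2t$. So for every unit vector $\phi$,

$$|\langle\phi|V_{b'}|\phi\rangle|\le4t\|P_x\phi\|.$$

The inequality between the arithmetic and geometric means then gives

$$({\rm Re}\,s_{b'})V_{b'}\ge-\frac J{2d}P_x-\frac{8dt^2\rho^2}J=-\frac J{2d}P_x-T.$$

Assign each bond of $X\cup b$ to one of its endpoints in $\mathcal V$. A site receives at most $2d$ bonds, so the Hermitian part of $H(s)$ satisfies

$${\rm Re}\,H(s)\ge H_{F_X}-J\sum_{x\in\mathcal V}P_x-(n+1)T.$$

The sites of $\mathcal V$ are isolated in $H_{F_X}$, and there are at most $n+2$ of them. By the definition of $\Delta$, the operator $H_x-JP_x$ is bounded below by the ground energy of $H_x$ minus $T$. Hence ${\rm Tr}\,e^{-\beta(H_x-JP_x)}\le4e\,{\rm Tr}\,e^{-\beta H_x}$.

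For any matrix $M$, the trace norm satisfies $\|e^M\|_1\le{\rm Tr}\,e^{{\rm Re}\,M}$ (Theorem IX.3.1 of Ref. [19]). Therefore

$$\|e^{-\beta H(s)}\|_1\le e^{n+1}(4e)^{n+2}Z(F_X)\le30^{n+2}Z(F_X).$$

Regard $f$ as an entire function of the couplings on $X$. On the polydisc of radius $\rho$ it is bounded by $2\cdot30^{2n+4}Z(F_X)^2$. The alternating sum in Eq. (13) is the sum of those Taylor coefficients in which each of the $n$ couplings appears. Cauchy's estimate gives

$$|f_X|\le2\cdot30^{2n+4}(\rho-1)^{-n}Z(F_X)^2.$$

*Step 4: summation.* Each bond of $(F\cup b)\setminus F_X$ flips the parity of an isolated site, so it has zero mean in the Gibbs state of $H_{F_X}$. By the Peierls–Bogoliubov inequality, $Z(F_X)$ is at most $Z(F)$ and at most $Z(F\cup b)$.

A bond has fewer than $4d$ neighbours, and $X\cup b$ is the range of a walk of $2n$ steps starting from $b$. So there are at most $(4d)^{2n}$ sets $X$ of size $n$. Consequently

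$$\frac{|f(F)|}{Z(F)Z(F\cup b)}\le2\cdot30^4\sum_{n\ge r}\Big(\frac{14400d^2}{\rho-1}\Big)^n\le4\cdot30^4\,2^{-r}.$$

Now remove, one at a time, the $2d(6r+1)^{d-1}$ bonds leaving $B_{3r}$. The final expectation is that of the isolated cube $B_{3r}$, which is the same for every extension. ∎

*Proof of (b).* Let $W$ be the sum of the two bonds leaving $B_{4r}$. Write the Hamiltonian as $H^0+W$, and put $H^\lambda=H^0+\lambda W$. Quantum belief propagation [20] states that $e^{-\beta H^1}=Y_1e^{-\beta H^0}Y_1^\dagger$, where $Y_0=1$ and

$$\partial_\lambda Y_\lambda=-\frac\beta2\Phi_\lambda Y_\lambda,\qquad\Phi_\lambda=\int ds\,\chi(s)\,e^{iH^\lambda s}We^{-iH^\lambda s}.$$

Here $\chi(s)=\frac2{\pi\beta}\ln\coth\frac{\pi|s|}{2\beta}$ is a probability density. In particular $\|Y_1^{\pm1}\|\le e^{2\beta t}$.

Define $Y'$ like $Y_1$, but with the two bonds leaving $B_{3r}$ deleted from $H^\lambda$. Then $Y'$ is even, acts outside $B_{3r}$, and obeys the same norm bounds.

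By Duhamel's formula, the deletion changes the evolved $W$ by a time integral of commutators of $W$ with the evolved deleted bonds. Apply Eq. (4) to those bonds, with $m=r-2$ and $\kappa v<\pi/\beta$. Integrating against $\chi$ shows that $\Phi_\lambda$ changes by at most $Ce^{-cr}$, and hence $\|Y_1-Y'\|\le Ce^{-cr}$. Since $A$ commutes with $Y'$, its expectation equals

$$\frac{\langle AY'^\dagger Y'\rangle_0}{\langle Y'^\dagger Y'\rangle_0}+O(e^{-cr}),$$

where $\langle\cdot\rangle_0$ is the Gibbs state of $H^0$. The denominator is at least $e^{-4\beta t}$.

This state is a product over $B_{4r}$ and its exterior. Averaging $Y'^\dagger Y'$ over the exterior leaves an even operator $A'$ on $B_{4r}\setminus B_{3r}$, with $\|A'\|\le e^{4\beta t}$.

Order the sites as $0,1,-1,2,-2,\dots$ and apply the Jordan–Wigner transformation. The isolated interval becomes a finite range spin chain, with $A$ and $A'$ at opposite ends and at distance at least $r$.

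We now use Theorem 1 of Ref. [21]. It applies to any finite chain with bounded, finite range interactions at $T>0$, and does not assume translation invariance. It bounds the connected correlation of two unit norm operators at distance $\ell$ by $Ce^{-c\sqrt\ell}$, whatever the sizes of their supports. Thus the expectation of $A$ is within $Ce^{-c\sqrt r}$ of its value in the isolated interval $B_{4r}$. ∎

In both regimes, Lemma 4 shows that the Gibbs states of growing boxes converge to a limit that does not depend on the boxes. The limit is therefore a measurable, translation covariant equilibrium state, and we use it in Eq. (2).

Lemma 4 then bounds $D_R$ for finite baths, and Lemma 2 extends the bound to all of $\mathcal B$. Inserting it in Eq. (11) gives our main result.

**Theorem 3.** *In any dimension, suppose that $T(T+\Delta)\ge K_dt^2$. Then every solution and every iterate of the algorithm satisfies*

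$$\sup_k|\Sigma_R(k,z)-\Sigma(k,z)|\le\frac{C}{\theta(z)}\,e^{-c\,\theta(z)R},\qquad{\rm Im}\,z>0.\tag{14}$$

*For $U=0$ this holds with no condition on the temperature. For $d=1$ and all $U$, $\mu$, $\delta$ and $T>0$, it holds with $R$ replaced by $\sqrt R$ in the exponent.*

The condition holds for every interaction, chemical potential and disorder strength once $T\ge\sqrt{K_d}\,t$. For $\mu=U/2>\delta$ we have $\Delta\ge U/2-\delta$, so it also holds for

$$T\ge\frac{K_d\,t^2}{U/2-\delta}.$$

At large $U$ this reaches temperatures far below $t$, on the scale of the superexchange energy.

The Green functions obey $|G_R-G|\le\eta^{-2}|\Sigma_R-\Sigma|$. Consider a bounded range of energies and a broadening $\eta=\alpha\ln R/R$. Equation (14) then makes the spectral function accurate to any prescribed power of $1/R$, provided $\alpha$ is large enough.

The bounds hold for every bath in $\mathcal B$. Self-consistency is what gives the DMFT and CPA limits; the rate does not depend on it. The spin symmetric CDMFT bath has the form of Eq. (10), with a block diagonal causal self-energy in place of $\Sigma_R$, so it also lies in $\mathcal B$. Steps 3 and 4 can therefore be applied once to an existing CDMFT solution on $\Lambda$, with the same guarantee.

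## IV. Conclusion

We have constructed a self-consistent super cell approximation for interacting disordered electrons. Its self-energy is causal, lattice symmetric and continuous throughout the Brillouin zone, and it reduces to DMFT or the CPA for one site. The uniform averages of Refs. [5, 6] have errors of order $1/L$, and no rule of the form (6) improves on $1/L^2$ with exact input. The projected self-energy converges exponentially at high temperature and in the Mott regime down to $T$ of order $t^2/U$. In one dimension it converges faster than any power at all positive temperatures.

The results have limits. The constant $K_d$ is very large and has not been optimized. For $d\ge2$ and $U\ne0$, outside the regime of Theorem 3, Eq. (11) only reduces the dynamical error to the static error $D_R$. The bounds do not extend to $\eta=0$, so they say nothing about localization. We have not shown that the solution is unique, that the iteration converges at fixed $R$, or that the scheme derives from a Luttinger–Ward functional.
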